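\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmrk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rts}{(\R^3)^*}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\RPt}{\RP^2}
\newcommand{\RPts}{\RP^{2*}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\tD}{\overline{\mathcal D}}
\newcommand{\tQ}{\overline Q}
\newcommand{\G}{\mathrm G_2}
\newcommand{\g}{\mathfrak g}
\newcommand{\sym}{\mathfrak s}
\newcommand{\SLth}{\mathrm{SL}_3(\R)}
\newcommand{\slth}{\mathfrak{sl}_3(\R)}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
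\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}

\title[The $\G$-symmetry of the dancing distribution]
{An elementary proof of the $\G$-symmetry\\ of the dancing distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bor, Hern\'andez Lamoneda and Nurowski proved that the twistor distribution of
the ``dancing metric'' has symmetry algebra $\g_2$. Their proof rests on
\'E.~Cartan's theory of $(2,3,5)$-distributions. We give a short proof that uses
none of that theory. One change of projective chart turns a hidden symmetry into
an affine motion, and half a page of linear algebra shows that no
$(2,3,5)$-distribution has more than 14 independent symmetries. The twistor and
projective rolling descriptions of the distribution also have short proofs:
each says that the same scalar function is constant.
\end{abstract}

\maketitle
\tableofcontents

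\section{Introduction}

Let a column vector $\q=(q^1,q^2,q^3)^t\in\R^3$ and a row vector
$\p=(p_1,p_2,p_3)\in\Rts$ move subject to
\begin{equation}\label{eqns}
\p\q=1,\qquad \p'=\q\times\q'.
\end{equation}
The cross product is given by the usual formula; it takes two columns to a row
and two rows to a column. The first equation cuts out a 5-dimensional quadric
$Q\subset\R^6$, and the second a field of 2-planes $\D\subset TQ$. This system
was introduced by Bor, Hern\'andez Lamoneda and Nurowski \cite{BHN}. It is
visibly invariant under the 8-dimensional group $\SLth$, and they discovered
that it has six more infinitesimal symmetries. Our purpose is to prove their
theorem from first principles.

\subsection{Summary of main results}

\subsubsection{The distribution and its symmetries}
All objects are $C^\infty$. A rank 2 distribution on a 5-manifold is a
\emph{$(2,3,5)$-distribution} if, for any local frame $X,Y$ of it, the fields
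$X$, $Y$, $Z=[X,Y]$, $[X,Z]$, $[Y,Z]$ are pointwise independent. A
\emph{symmetry} is a vector field whose local flow preserves the distribution;
equivalently, its brackets with $X$ and $Y$ are tangent to the distribution. We
write $\g_2$ for the split real simple Lie algebra of type $\G$.

The main theorem is \cite[Thm.~1.1]{BHN}. We include in it the explicit
description of the symmetries \cite[Cor.~1.3]{BHN}.

\begin{theorem}\label{main}\mbox{}
\begin{enumerate}
\item[(a)] $(Q,\D)$ is a $(2,3,5)$-distribution, locally diffeomorphic to the
$\G$-homogeneous Cartan--Engel distribution $(\tQ,\tD)$.
\item[(b)] The symmetry algebra of any $(2,3,5)$-distribution on a connected
manifold has dimension at most $14$.
\item[(c)] The symmetry algebra of $\D$, on $Q$ or on any non-empty connected
open subset, is $14$-dimensional and isomorphic to $\g_2$. It consists of the
vector fields
\begin{equation}\label{fields}
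\begin{aligned}
\dot\q&=2\bb+T\q+\p\times\bc-(\p\bb+\bc\q)\q,\\
\dot\p&=2\bc-\p T+\bb\times\q-(\p\bb+\bc\q)\p,
\end{aligned}
\end{equation}
where $T\in\slth$, $\bb\in\R^3$ and $\bc\in\Rts$.
\end{enumerate}
\end{theorem}

The proof, in Sects.~\ref{sec:engel} and~\ref{sec:sym}, has three steps.
\begin{itemize}
\item Division by $q^3$ turns Eqns.~\eqref{eqns} into Engel's system of 1893.
\item Engel's system has an evident affine symmetry. The obvious symmetries of
Eqns.~\eqref{eqns} carry it to all six hidden ones.
\item For any $(2,3,5)$-distribution, a symmetry is determined by two of its
components, and 14 of their derivatives satisfy a closed linear system.
\end{itemize}
Besides uniqueness for linear ODEs and Schur's lemma, the only outside fact used
is that a split semisimple Lie algebra is determined by its root system.

\subsubsection{The dancing metric}
Let $M\subset\RPt\times\RPts$ consist of the pairs $(q,p)$ such that the point
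$q$ is off the line $p$. The map $\Pi:Q\to M$, $(\q,\p)\mapsto([\q],[\p])$, is
the quotient by the $\R^*$-action $(\q,\p)\mapsto(\lambda\q,\p/\lambda)$. Give
$Q$ the metric $-2\,d\p\,d\q$. The \emph{dancing metric} is the metric of
signature $(2,2)$ on $M$ for which $\Pi$ is a pseudo-riemannian submersion.

Its null 2-planes at a point form two families, self-dual and anti-self-dual,
and a non-zero null vector lies in exactly one plane of each. As in \cite{BHN},
we orient $M$ so that $T_q\RPt$ is self-dual. A curve $(q(t),p(t))$ is
\emph{non-degenerate} if neither $q'$ nor $p'$ ever vanishes. In
Sect.~\ref{sec:metric} we prove the following result \cite[Thm.~1.4]{BHN}, and
identify $\D$ with the twistor distribution of the dancing metric.

\begin{theorem}\label{twistor}
$\Pi$ maps the regular integral curves of $\D$ bijectively to the non-degenerate
null curves in $M$ whose self-dual tangent plane is parallel.
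\end{theorem}

\subsubsection{Projective rolling}
In Sect.~\ref{sec:roll} we recall how $\RPt$ rolls on $\RPts$, and recover
\cite[Thms.~1.5--1.7]{BHN} in the following form.

\begin{theorem}\label{rolling}
For a non-degenerate curve $(q(t),p(t))$ in $M$ the following are equivalent: it
is null; it satisfies the dancing condition; it comes from a projective rolling
without slipping. If they hold and $q(t)$ has no inflection points, then the
rolling is without twisting if and only if the curve lifts to an integral curve
of $\D$.
\end{theorem}

Inflection points are excluded because twisting is defined only away from them.

\subsection{Background}
In \cite{BHN}, and again in \cite{BH}, Thm.~\ref{main} is deduced from three
results of Cartan \cite{C}: the bound 14, the local uniqueness of the
distribution attaining it, and the ``submaximality'' theorem, by which more than
7 symmetries force 14. The explicit fields are then computed from the
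derivations of the split-octonions. The octonions alone do give 14 symmetries,
but Cartan's bound is still needed to see that there are no others. Here we
prove the bound, and need neither the other two results nor the derivations.

The usual modern proof of the bound combines Tanaka's general theorem
\cite{T,K} with a computation of the Tanaka prolongation; Erickson \cite{Er} has
recently given a hands-on account of that computation. Sachkov \cite{S} computed
the symmetries of the flat model directly. Our argument is closest to the
prolongation of linear equations by Morimoto's weighted jets \cite{Mo}, which
Neusser \cite{N} carried out for a large class of geometries using
representation theory. The filtration of Sect.~\ref{sec:bound} is borrowed from
that approach. What we add is Lemma~\ref{fourteen}, which takes the place of the
general machinery and the representation theory.

The resemblance of Eqns.~\eqref{eqns} to Engel's system \cite{En} is noted in
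\cite{BHN}; Prop.~\ref{chart} makes it an equivalence. Randall \cite{R} gives
explicit equivalences for other models. The decomposition
$\g_2=\slth\oplus\R^3\oplus\Rts$ is classical \cite[Lecture~22]{FH}.

\section{A change of chart: Engel's system}\label{sec:engel}

In this section we prove Thm.~\ref{main}(a). Let $e_i$ and $e^i$ be the standard
bases of $\R^3$ and $\Rts$. We use repeatedly the triple product identity, in
the form
\begin{equation}\label{triple}
\p\times(\q\times\bv)=-\bv\qquad\text{if } \p\q=1,\ \p\bv=0.
\end{equation}

\subsection{The obvious symmetries}\label{sec:obvious}
A vector $(\bv,\bw)$ is tangent to $Q$ when $\p\bv+\bw\q=0$. Hence
\[
\D_{(\q,\p)}=\{(\bv,\q\times\bv)\mid \p\bv=0\},
\]
which has dimension 2. By Eqn.~\eqref{triple}, on $\D$ we have
\begin{equation}\label{onD}
d\p=\q\times d\q,\qquad d\q=-\p\times d\p,\qquad \p\,d\q=d\p\,\q=0.
\end{equation}
The involution $\tau(\q,\p)=(-\p^t,-\q^t)$ exchanges the first two equations, so
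it preserves $\D$. So does the action
$\gamma\cdot(\q,\p)=(\gamma\q,\p\gamma^{-1})$ of $\SLth$, for which the cross
products are equivariant.

This action is transitive. Indeed, given $(\q,\p)\in Q$, choose a basis
$\bv_1,\bv_2$ of $\ker\p$ such that the matrix $\gamma=(\bv_1,\bv_2,\q)$ has
determinant 1; then $\gamma\cdot(e_3,e^3)=(\q,\p)$. In particular $Q$ is
connected.

\subsection{Engel's coordinates}
On $\R^5$, with coordinates $x,y,z,u,v$, put $\br=(x,y,z)^t$ and $\bs=(u,v,z)$.
Engel's distribution $\E$ is given by $d\bs=\br\times d\br$, that is,
\[
du=y\,dz-z\,dy,\qquad dv=z\,dx-x\,dz,\qquad dz=x\,dy-y\,dx.
\]
It has rank 2, with frame
\[
X=\partial_x-y\partial_z-y^2\partial_u+(xy+z)\partial_v,\qquad
Y=\partial_y+x\partial_z+(xy-z)\partial_u-x^2\partial_v.
\]
The brackets are
\[
Z=[X,Y]=2\partial_z+4y\partial_u-4x\partial_v,\qquad
[X,Z]=-6\partial_v,\qquad [Y,Z]=6\partial_u,
\]
so $\E$ is a $(2,3,5)$-distribution.

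\begin{proposition}\label{chart}
The formulas
\[
\br=\frac{(p_1,\,p_2,\,1)^t}{q^3},\qquad \bs=\frac{(-q^1,\,-q^2,\,1)}{q^3}
\]
define a diffeomorphism from $\{q^3\ne0\}\subset Q$ onto
$\{z\ne0\}\subset\R^5$, taking $\D$ to $\E$.
\end{proposition}

\begin{proof}
The inverse is $\q=(-u,-v,1)^t/z$, $(p_1,p_2)=(x,y)/z$, with $p_3$ determined by
$\p\q=1$. We have
\begin{align*}
(q^3)^2\,d\bs&=(q^1dq^3-q^3dq^1,\ \ q^2dq^3-q^3dq^2,\ \ -dq^3),\\
(q^3)^2\,\br\times d\br&=(-dp_2,\ \ dp_1,\ \ p_1dp_2-p_2dp_1).
\end{align*}
By Eqns.~\eqref{onD} the right-hand sides agree on $\D$. So $\D$ is mapped into
$\E$, and both have rank 2.
\end{proof}

Since $\SLth$ acts transitively, $\D$ is a $(2,3,5)$-distribution everywhere.

\subsection{The homogeneous model}
To complete the proof of Thm.~\ref{main}(a) we need only read the definition of
$(\tQ,\tD)$ in an affine chart, as is done in \cite[Sect.~3]{BHN}. In Zorn's
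notation, split-octonions multiply by the rule
\[
\begin{pmatrix}\xi&\q\\ \p&\eta\end{pmatrix}*
\begin{pmatrix}\xi_1&\q_1\\ \p_1&\eta_1\end{pmatrix}=
\begin{pmatrix}\xi\xi_1-\p_1\q&\xi\q_1+\eta_1\q+\p\times\p_1\\
\xi_1\p+\eta\p_1+\q\times\q_1&\eta\eta_1-\p\q_1\end{pmatrix}.
\]
The quadric $\tQ\subset\RP^6$ is the projectivization of the cone of octonions
$\zeta$ with $\eta=-\xi$ and $\xi^2=\p\q$. On this cone the kernel of
$\zeta*d\zeta$ contains the radial direction, and $\tD$ is its projection. The
chart $\xi=1$ of $\tQ$ is $Q$, and there
\[
\zeta*d\zeta=\begin{pmatrix}-d\p\,\q&d\q+\p\times d\p\\
-d\p+\q\times d\q&-\p\,d\q\end{pmatrix}.
\]
The lower left entry defines $\D$, and the other entries vanish on $\D$ by
Eqns.~\eqref{onD}. Thus $(Q,\D)$ is an open subset of $(\tQ,\tD)$. \qed

\section{$\g_2$-symmetry via linear algebra}\label{sec:sym}

We first bound the number of symmetries of an arbitrary
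$(2,3,5)$-distribution. Then we exhibit that many for $\D$ and identify the Lie
algebra they form.

\subsection{Fourteen vectors}

\begin{lemma}\label{fourteen}
Let $X,Y$ be linear operators on a real vector space, such that $A=[X,[X,Y]]$
and $B=[Y,[Y,X]]$ commute with $X$ and $Y$. Let $f,g,h$ be vectors with
\begin{equation}\label{rel}
Xf=Yg=h,\qquad Yf=Xg=0.
\end{equation}
Then $X$ and $Y$ preserve the span of the fourteen vectors
\begin{equation}\label{list}
f,\,g;\quad h;\quad Xh,\,Yh;\quad Af,\,Ag,\,Bf,\,Bg;\quad Ah,\,Bh;\quad
AYh;\quad ABf,\,ABg.
\end{equation}
\end{lemma}

\begin{proof}
We show that $X$ and $Y$ send each of the seven groups into the span of the
next, and the last to zero. Eqns.~\eqref{rel} remain true when $A$, $B$ or $AB$
is applied to the triple $f,g,h$. This settles the first and fourth groups, and
the second is trivial.

\emph{Third group.} Apply
\begin{equation}\label{AB}
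A=XXY-2XYX+YXX,\qquad B=YYX-2YXY+XYY
\end{equation}
to $f$ and $g$. We get $Ag=XXh$, $Bf=YYh$, $Af=YXh-2XYh$ and $Bg=XYh-2YXh$.
The last two equations give
\[
XYh=-\tfrac13(2Af+Bg),\qquad YXh=-\tfrac13(Af+2Bg).
\]

\emph{Fifth group.} From the formulas for $XXh$ and $YXh$,
\begin{equation}\label{third}
XXXh=0,\quad YXXh=Ah,\quad XYXh=-\tfrac13Ah,\quad YYXh=-\tfrac23Bh.
\end{equation}
Now apply Eqns.~\eqref{AB} to $Xh$ and substitute:
\[
AXh=-\tfrac13AXh-2AXh,\qquad BXh=AYh+\tfrac23AYh-\tfrac23BXh.
\]
So $AXh=0$ and $BXh=AYh$. The hypotheses are symmetric under the exchange
$(X,f,A)\leftrightarrow(Y,g,B)$, hence also $BYh=0$.

\emph{Sixth group.} $X(AYh)=BXXh=ABg$ and $Y(AYh)=AYYh=ABf$.

\emph{Seventh group.} Each image is $0$ or $ABh$, and by Eqns.~\eqref{third},
$ABh=-\tfrac32YY(AXh)=0$.
\end{proof}

\subsection{The upper bound}\label{sec:bound}
The next proposition contains Thm.~\ref{main}(b).

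\begin{proposition}\label{bound}
Let $\sym$ be the symmetry algebra of a $(2,3,5)$-distribution on a connected
manifold $N$. Then $\dim\sym\le14$, and a symmetry which vanishes on a non-empty
open set is zero.
\end{proposition}

\begin{proof}
Let $X,Y$ frame the distribution on a connected open set $U$. Put $Z=[X,Y]$,
$A=[X,Z]$, $B=-[Y,Z]$, and write $V\in\sym$ on $U$ as
\[
V=\alpha X+\beta Y+hZ-fA+gB.
\]
Modulo $X$ and $Y$, the symmetry conditions are
\begin{equation}\label{lie}
\begin{aligned}
0&\equiv[X,V]\equiv(Xh+\beta)Z+(h-Xf)A+(Xg)B-f[X,A]+g[X,B],\\
0&\equiv[Y,V]\equiv(Yh-\alpha)Z-(Yf)A+(Yg-h)B-f[Y,A]+g[Y,B].
\end{aligned}
\end{equation}
So Eqns.~\eqref{rel} hold up to terms of lower order. We remove those terms by
passing to a graded space.

Regard $\alpha,\beta,f,g,h$ as linear maps $\sym\to C^\infty(U)$. Such maps can
be multiplied by functions and differentiated along vector fields. Let $F_n$ be
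the $C^\infty(U)$-span of all $wf$ and $wg$, where $w$ is a word of length at
most $n$ in $X,Y$. Put $F_{-1}=0$ and $F=\bigcup F_n$. The $A$ and $B$
components of Eqns.~\eqref{lie} say that
\[
Xf-h,\quad Yg-h,\quad Yf,\quad Xg\quad\text{lie in }F_0.
\]
In particular $h\in F_1$, and the $Z$ components then give $\alpha,\beta\in F_2$.

The fields $X,Y$ map $F_n$ to $F_{n+1}$, so they induce operators of degree 1 on
$\bigoplus F_n/F_{n-1}$. The classes of $f,g$ in degree 0 and of $h$ in degree 1
satisfy Eqns.~\eqref{rel} exactly. Every vector field on $U$ is a combination of
$X,Y,Z,A,B$, so it maps $F_n$ to $F_{n+3}$. This applies to $[X,A]$, $[Y,A]$,
$[X,B]$ and $[Y,B]$. The corresponding commutators of the induced operators have
degree 4, and therefore vanish.

Thus Lemma~\ref{fourteen} applies to $\bigoplus F_n/F_{n-1}$. Let
$\phi_1,\dots,\phi_{14}\in F$ be the expressions \eqref{list}, whose seven groups
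have degrees $0,\dots,6$. By the lemma, if $w$ has length $n$ then $wf$ and $wg$
are linear combinations of the $\phi_i$ modulo $F_{n-1}$. By induction on $n$,
the $\phi_i$ span $F$ over $C^\infty(U)$. Since all vector fields preserve $F$,
there are 1-forms $\theta_{ij}$ on $U$, independent of $V$, such that
\[
d\phi_i=\sum_j\theta_{ij}\,\phi_j .
\]

Suppose the fourteen functions $\phi_i(V)$ vanish at one point $m\in U$. By
uniqueness for linear ODEs along paths, they vanish on $U$. So does $V$, since
$\alpha,\beta,f,g,h\in F$. In particular, a symmetry which vanishes on a
non-empty open subset of $U$ vanishes on $U$. Such sets $U$ cover the connected
manifold $N$, so it vanishes on $N$. Hence the linear map $\sym\to\R^{14}$,
$V\mapsto(\phi_i(V)(m))$, is injective.
\end{proof}

\subsection{The hidden symmetries}
The field \eqref{fields} is the sum of the linear field $(T\q,-\p T)$ and the
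two fields
\begin{align*}
V_\bb&:\quad \dot\q=2\bb-(\p\bb)\q,&\dot\p&=\bb\times\q-(\p\bb)\p,\\
W_\bc&:\quad \dot\q=\p\times\bc-(\bc\q)\q,&\dot\p&=2\bc-(\bc\q)\p.
\end{align*}
The formulas show that $\gamma_*V_\bb=V_{\gamma\bb}$ and
$\gamma_*W_\bc=W_{\bc\gamma^{-1}}$ for $\gamma\in\SLth$, and that
$\tau_*W_\bc=-V_{\bc^t}$.

\begin{proposition}\label{hidden}
The fields $V_\bb$ and $W_\bc$ are symmetries of $(Q,\D)$.
\end{proposition}

\begin{proof}
By these relations it suffices to treat $W=W_{e^3}$. It is tangent to $Q$, since
$W(\p\q)=2q^3(1-\p\q)$. The affine motions
\[
\br\mapsto\br+te_3,\qquad \bs\mapsto\bs+te_3\times\br+te^3
\]
keep the last entries of $\br$ and $\bs$ equal, and leave
$d\bs-\br\times d\br$ unchanged. So their generator
$\partial_z-y\partial_u+x\partial_v$ is a symmetry of $\E$. Applying it to
$\q=(-u,-v,1)^t/z$ and $(p_1,p_2)=(x,y)/z$ gives
\[
\dot\q=(p_2,-p_1,0)^t-q^3\q,\qquad \dot p_1=-q^3p_1,\qquad \dot p_2=-q^3p_2,
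\]
which are the components of $W$. By Prop.~\ref{chart}, $W$ is a symmetry on the
dense set $q^3\neq0$, hence on all of $Q$.
\end{proof}

\begin{rmrk}
In the arXiv version of \cite{BHN}, the term $\bb\times\q$ of
Eqns.~\eqref{fields} is printed as $\q\times\bb$. The sign found here agrees with
the derivations of the octonions listed in that paper.
\end{rmrk}

\subsection{Proof of Theorem~\ref{main}(c)}
Let $\sym$ be the symmetry algebra of $(Q,\D)$. The linear fields, the $V_\bb$
and the $W_\bc$ form three $\SLth$-submodules of $\sym$, isomorphic to $\slth$,
$\R^3$ and $\Rts$. They are irreducible and pairwise non-isomorphic, so their
sum is direct and has dimension 14. By Prop.~\ref{bound},
\[
\sym=\slth\oplus\R^3\oplus\Rts .
\]
By the same proposition, $\sym$ restricts injectively to any non-empty connected
open subset, and there are no further symmetries on that subset.

The diagonal subalgebra $\mathfrak t\subset\slth$ acts diagonalizably on $\sym$,
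with zero weight space $\mathfrak t$. Its non-zero weights are
\begin{equation}\label{roots}
\varepsilon_i-\varepsilon_j\quad(i\ne j),\qquad \pm\varepsilon_i,
\qquad\text{where }\varepsilon_1+\varepsilon_2+\varepsilon_3=0.
\end{equation}
We need just one bracket. The field $[V_{e_3},W_{e^3}]$ has weight zero, so it
lies in $\mathfrak t$. It is non-zero, because
\[
[V_{e_3},W_{e^3}]\,q^3=V_{e_3}\big(-(q^3)^2\big)-W_{e^3}\big(2-p_3q^3\big)=-2q^3 .
\]

A non-zero ideal of $\sym$ is an $\slth$-submodule, so it contains one of the
three summands. In each case it meets $\slth$ non-trivially, by the bracket just
computed. So it contains $\slth$, and with it $[\slth,\sym]=\sym$. Therefore
$\sym$ is simple, $\mathfrak t$ is a split Cartan subalgebra, and the roots are
the twelve weights \eqref{roots}. These form the root system of type $\G$, so
$\sym\simeq\g_2$. This completes the proof of Thm.~\ref{main}. \qed

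\section{Pseudo-riemannian geometry: parallel null planes}\label{sec:metric}

We prove Thm.~\ref{twistor} by differentiating in $\R^6$. No curvature needs to
be computed.

\subsection{Self-dual planes}\label{sec:sd}
We identify $T_{(q,p)}M$, by $\Pi_*$, with the orthogonal complement of the fibre
in $T_{(\q,\p)}Q$, namely
\[
H=\{(\bv,\bw)\mid \p\bv=\bw\q=0\},\qquad\text{with quadratic form }-2\bw\bv .
\]
The planes
\[
P_\mu=\{(\bv,\mu\,\q\times\bv)\mid\p\bv=0\}\quad(\mu\in\R),\qquad
P_\infty=\{(0,\bw)\mid \bw\q=0\}
\]
are null and depend continuously on $\mu\in\RP^1$. Since $P_0=T_q\RPt$, they are
all self-dual. If $(\bv,\bw)$ is null and $\bv\ne0$, then $\bw$ annihilates $\q$
and $\bv$, so it is a multiple of $\q\times\bv$. Thus the $P_\mu$ cover the null
cone, and there are no other self-dual planes.

A curve in $M$ has a \emph{horizontal} lift to $Q$, one with $\p\q'=0$. To find
it, rescale any lift by a solution of $\lambda'/\lambda=-\p\q'$. It is unique up
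to a constant $\lambda\in\R^*$. For such a lift, a non-degenerate curve is null
if and only if
\begin{equation}\label{mu}
\p'=\mu\,\q\times\q'
\end{equation}
for a nowhere vanishing function $\mu(t)$. Its self-dual tangent plane is then
$P_{\mu(t)}$.

\begin{lemma}\label{lift}
A non-degenerate null curve lifts to an integral curve of $\D$ if and only if
$\mu$ is constant. The lift is then unique.
\end{lemma}

\begin{proof}
Integral curves are the horizontal lifts with $\mu=1$. Passing to the lift
$(\lambda\q,\p/\lambda)$ replaces $\mu$ by $\mu/\lambda^3$, and a real number has
exactly one real cube root.
\end{proof}

\subsection{Proof of Theorem~\ref{twistor}}
We use two standard facts \cite[Chs.~4 and~7]{O}. The Levi-Civita derivative of
a submanifold is the tangential part of the ambient one. For a
pseudo-riemannian submersion, the derivative in the base is the horizontal part
of the derivative of the horizontal lifts. Now $H^\perp\subset\R^6$ is spanned
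by $(\q,0)$ and $(0,\p)$. So a section $(\bv,\bw)$ of $H$ along a horizontal
curve is parallel in $M$ if and only if $\bv'\in\R\q$ and $\bw'\in\R\p$.

Solve $\bv'=-(\p'\bv)\q$ with any initial value in $\ker\p$. Then $(\p\bv)'=0$,
so $(\bv,0)$ is a parallel section of $H$. Moreover
$(\q\times\bv)'=\q'\times\bv$ is a multiple of $\p$, because
$\q',\bv\in\ker\p$. So $(0,\q\times\bv)$ is parallel too, and parallel transport
takes $P_\mu$ to $P_\mu$ for each fixed $\mu$.

Hence $P_{\mu(t)}$ is parallel if and only if $\mu$ is constant. A regular
integral curve of $\D$ is horizontal with $\q'\ne0$ and $\p'=\q\times\q'\neq0$,
so its projection is non-degenerate and null. The theorem now follows from
Lemma~\ref{lift}. \qed

\medskip

Let $\mathbb T^+M$ be the bundle of self-dual planes. Its \emph{twistor
distribution} \cite{AN} assigns to each plane the Levi-Civita horizontal lift of
that same plane.

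\begin{cor}
The map $(\q,\p)\mapsto\Pi_*\D_{(\q,\p)}$ is a diffeomorphism from $Q$ onto the
complement of the sections $P_0,P_\infty$ in $\mathbb T^+M$. It takes $\D$ to the
twistor distribution.
\end{cor}

\begin{proof}
In the labelling given by $(\q,\p)$, the point $(\lambda\q,\p/\lambda)$ goes to
$P_{\lambda^3}$, and $\lambda\mapsto\lambda^3$ is a diffeomorphism of $\R^*$. By
Thm.~\ref{twistor}, integral curves of $\D$ go to integral curves of the twistor
distribution. Both distributions have rank 2.
\end{proof}

\section{Projective geometry: slipping and twisting}\label{sec:roll}

We prove Thm.~\ref{rolling} by showing that the same function $\mu$ measures the
twist. The definitions are those of \cite{BHN}. Throughout, $(\q(t),\p(t))$ is a
horizontal lift of a non-degenerate curve in $M$.

\subsection{The dancing and no-slip conditions}
The \emph{dancing condition} requires the tangent line $[\q\times\q']$ of $q(t)$
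to pass through the point $[\p\times\p']$ about which $p(t)$ turns. Since
$(\q\times\q')(\p\times\p')=\p'\q'$, it holds exactly for null curves.

A direction $\bv\in\ker\p$ at $q$ represents a line through $q$, which meets the
line $p$ at $[\bv]$. A direction $\bw$ at $p$ represents the point
$[\p\times\bw]$ of the line $p$. A \emph{projective contact element} is an
isomorphism $\psi:T_q\RPt\to T_p\RPts$ which takes each line through $q$ to the
point where it meets $p$. This says that $\psi(\bv)\bv=0$ for all $\bv$. So
$\psi$ is a non-zero skew form on $\ker\p$, that is,
$\psi(\bv)=\mu\,\q\times\bv$ with $\mu\ne0$.

A \emph{projective rolling} is a curve of contact elements. It is \emph{without
slipping} if $\psi q'=p'$. This is Eqn.~\eqref{mu}, which proves the first part
of Thm.~\ref{rolling} and shows that $\psi$ is unique.

\subsection{Parallel lines}
Along a plane curve $q(t)$ without inflections, let $\ell(t)$ be a line through
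$q(t)$, and let $x(t)$ be its second intersection with the osculating conic at
$q(t)$. The family $\ell(t)$ is \emph{parallel} if the velocity of $x(t)$ is
always along $\ell(t)$. This transport is extended by continuity through the
tangent line. The following computation is classical; compare \cite{C2}.

\begin{lemma}\label{riccati}
Let $\q(t)$ be any curve in $\R^3$ with $\det(\q,\q',\q'')=1$, so that
$\q'''+2k\q'+a\q=0$ for some functions $k,a$. The line through $[\q]$ and
$[\q''+\rho\q']$ is parallel if and only if $\rho'=\frac12\rho^2+k$.
\end{lemma}

\begin{proof}
The frame $E_0=\q$, $E_1=\q'$, $E_2=\q''+k\q$ satisfies
\[
E_0'=E_1,\qquad E_1'=E_2-kE_0,\qquad E_2'=-kE_1+rE_0,\qquad r=k'-a.
\]
So the coordinates of a fixed vector in this frame satisfy $x_0'=kx_1-rx_2$,
$x_1'=kx_2-x_0$, $x_2'=-x_1$. Hence the quadratic form $S_t=x_1^2-2x_0x_2$
satisfies $\partial_tS_t=2rx_2^2$. For the vector $\q(s)$ we have $S_s=0$ and
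$x_2=O((s-t)^2)$. Thus $S_t(\q(s))=O((s-t)^5)$, so $S_t=0$ is the osculating
conic.

The given line meets this conic again at $[\bx]$, where
$\bx=E_2+\rho E_1+\frac12\rho^2E_0$. Finally,
\[
\bx'\equiv\rho\,\bx+\big(\rho'-\tfrac12\rho^2-k\big)E_1\pmod{E_0}.\qedhere
\]
\end{proof}

\subsection{The no-twist condition}
A rolling is \emph{without twisting} if $\psi$ takes parallel families along
$q(t)$ to parallel families along $p(t)$. By Lemma~\ref{lift}, the next
proposition completes the proof of Thm.~\ref{rolling}.

\begin{proposition}
A rolling without slipping, for which $q(t)$ has no inflections, is without
twisting if and only if $\mu$ is constant.
\end{proposition}

\begin{proof}
Reparametrize so that $\det(\q,\q',\q'')=1$; this changes neither horizontality
nor $\mu$. Put $m=\mu'/\mu$. Since $\p\q'=0$ and $\p\q''=-\p'\q'=0$,
Eqns.~\eqref{mu} and~\eqref{triple} give
\[
\p\times\p'=-\mu\q',\qquad \p\times\p''=-\mu(\q''+m\q'),\qquad
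\det(\p,\p',\p'')=\mu^2 .
\]
So Lemma~\ref{riccati} applies to $\q$ and also to $\tilde\p=\mu^{-2/3}\p$, with
coefficients $k$ and $\tilde k$.

The line with parameter $\rho$ meets $p$ at $[\q''+\rho\q']$. On the dual side,
$\tilde\p''+\sigma\tilde\p'$ is proportional to $\p''+(\sigma-\frac43m)\p'$
modulo $\p$. So the direction with parameter $\sigma$ represents the point
$[\q''+(\sigma-\frac13m)\q']$. Therefore $\psi$ acts by
\[
\sigma=\rho+\tfrac13m .
\]
The no-twist condition says that this substitution takes solutions of
$\rho'=\frac12\rho^2+k$ to solutions of $\sigma'=\frac12\sigma^2+\tilde k$. That
is, for all $t$ and $\rho$,
\[
k+\tfrac13m'=\tfrac13m\rho+\tfrac1{18}m^2+\tilde k .
\]
This holds if and only if $m=0$ and $\tilde k=k$.

The second condition follows from the first. Indeed $\q'\times\q''=\p$, as both
sides agree on $\q,\q',\q''$. So for constant $\mu$, differentiating
Eqn.~\eqref{mu} twice gives
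\[
\p'''=\mu(\q'\times\q''+\q\times\q''')=\mu\p-2k\p',
\]
and hence $\tilde k=k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} D.~An and P.~Nurowski, \emph{Twistor space for rolling bodies},
Comm. Math. Phys. \textbf{326} (2014), 393--414.

\bibitem{BH} G.~Bor and L.~Hern\'andez Lamoneda, \emph{Dancing polygons, rolling
balls and the Cartan--Engel distribution}, arXiv:2304.07694.

\bibitem{BHN} G.~Bor, L.~Hern\'andez Lamoneda and P.~Nurowski, \emph{The dancing
metric, $\G$-symmetry and projective rolling}, Trans. Amer. Math. Soc.
\textbf{370} (2018), 4433--4481. Statements are numbered as in arXiv:1506.00104.

\bibitem{C} \'E.~Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les
\'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole
Norm. Sup. (3) \textbf{27} (1910), 109--192.

\bibitem{C2} \'E.~Cartan, \emph{Le\c{c}ons sur la th\'eorie des espaces \`a
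connexion projective}, Gauthier-Villars, Paris, 1937.

\bibitem{En} F.~Engel, \emph{Sur un groupe simple \`a quatorze param\`etres},
C. R. Acad. Sci. Paris \textbf{116} (1893), 786--788.

\bibitem{Er} J.~W.~Erickson, \emph{A kinematic explanation of the 1:3 ratio for
rolling spheres and the exceptional simple Lie group of rank two},
arXiv:2608.14442.

\bibitem{FH} W.~Fulton and J.~Harris, \emph{Representation theory: a first
course}, Springer, New York, 1991.

\bibitem{K} B.~Kruglikov, \emph{Finite-dimensionality in Tanaka theory},
arXiv:1002.0803.

\bibitem{Mo} T.~Morimoto, \emph{Lie algebras, geometric structures and
differential equations on filtered manifolds}, Adv. Stud. Pure Math.
\textbf{37} (2002), 205--252.

\bibitem{N} K.~Neusser, \emph{Prolongation on regular infinitesimal flag
manifolds}, arXiv:1012.1686.

\bibitem{O} B.~O'Neill, \emph{Semi-Riemannian geometry}, Academic Press, New
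York, 1983.

\bibitem{R} M.~Randall, \emph{Local equivalence of some maximally symmetric
$(2,3,5)$-distributions}, arXiv:2108.04599.

\bibitem{S} Yu.~L.~Sachkov, \emph{Symmetries of flat rank two distributions and
sub-Riemannian structures}, Trans. Amer. Math. Soc. \textbf{356} (2004),
457--494.

\bibitem{T} N.~Tanaka, \emph{On differential systems, graded Lie algebras and
pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.

\end{thebibliography}

\end{document}
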